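\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\BH}{\mathbb{B}(H)}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

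\title[]{Operator algebras close to almost periodic von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N$ be a von Neumann algebra admitting an almost periodic weight, for instance any semifinite von Neumann algebra, or any factor with separable predual which is not of type $\mathrm{III}_1$. We prove that every norm closed operator algebra sufficiently close to $\N$ in the Kadison--Kastler metric is similar to $\N$. No selfadjointness or amenability is required. The constants are universal, and the similarity differs from the identity by at most a constant times the distance. We also obtain this linear estimate for arbitrary pairs of von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

The selfadjoint perturbation theory of operator algebras has changed considerably this year, with the solutions of the Kadison--Kastler conjecture \cite{O1} and of Kadison's similarity problem \cite{O2}. This paper concerns the non-selfadjoint theory, where stability is known for far fewer algebras. We first review both situations.

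R.V. Kadison and D. Kastler \cite{KK} measured the distance $d(\M,\N)$ between two subalgebras of $\BH$ by the Hausdorff distance between their unit balls, and asked whether close von Neumann algebras are unitarily conjugate. The injective case was settled in \cite{C1}, \cite{J}, \cite{RT}, and the first non-injective examples appeared in \cite{CC}. The general case is the main result of a recent preprint.

\begin{theoremi}[OpenAI, Th. 1.1 \cite{O1}]\label{T:O}
For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. If $\M,\N\subset\BH$ are von Neumann algebras and $d(\M,\N)<\delta(\varepsilon)$, then $U\M U^*=\N$ for some unitary $U$ with $\|U-I_H\|<\varepsilon$.
\end{theoremi}

J. Roydor discovered that, in the injective case, one of the two algebras need not be selfadjoint.

\begin{theoremi}[J. Roydor, \cite{R}]\label{T:R}
Let $\N\subset\BH$ be an injective von Neumann algebra and let $\M\subset\BH$ be a unital $w^*$-closed algebra with a normal virtual diagonal $u$. If $d(\M,\N)<1/(656\|u\|)$, then $S\M S^{-1}=\N$ for an invertible $S$ in the $w^*$-closed algebra generated by $\M\cup\N$, and $\|S-I_H\|\le 656\|u\|\,d(\M,\N)$.
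\end{theoremi}

L. Dickson \cite{D} then proved a one-sided version, in which an injective von Neumann algebra is nearly contained in an arbitrary $w^*$-closed algebra. So the diagonal is not needed. He also treated certain non-injective crossed products, following \cite{CC}. To our knowledge, these are the only von Neumann algebras known to be stable under non-selfadjoint perturbations. Is this true of a free group factor, or of an arbitrary $\mathrm{II}_1$ factor? We prove (see Section \ref{S:main}):

\begin{theoremi}\label{T:main}
There are universal constants $\gamma_0,C>0$ with the following property. Let $\N\subset\BH$ be a von Neumann algebra which admits an almost periodic weight, or is injective. Let $\M$ be any norm closed subalgebra of $\BH$.\\
If $d(\M,\N)<\gamma_0$, then there is an invertible $S\in\BH$ such that
$$S\M S^{-1}=\N\qquad\text{and}\qquad\|S-I_H\|\le C\,d(\M,\N).$$
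\end{theoremi}

The hypothesis on $\N$ holds for all semifinite von Neumann algebras. It also holds for all factors of type $\mathrm{III}_\lambda$, $0\le\lambda<1$, with separable predual, and for many factors of type $\mathrm{III}_1$ (see \cite{Co1}, \cite{Co2}). The injective case, which is not new, is included because it costs one line. The linear rate is optimal, since $d(\M,S\M S^{-1})=O(\|S-I_H\|)$.

Some factors of type $\mathrm{III}_1$ have no almost periodic weight \cite{Co2}, and we leave their non-selfadjoint perturbations open. For selfadjoint perturbations, we obtain the linear rate with no restriction, which sharpens Theorem \ref{T:O}.

\begin{theoremi}\label{T:lip}
There is a universal $\delta_0>0$ such that any two von Neumann algebras $\M,\N\subset\BH$ with $d(\M,\N)<\delta_0$ are conjugate by a unitary $U$ satisfying $\|U-I_H\|\le d(\M,\N)/\delta_0$.
\end{theoremi}

The proof of Theorem \ref{T:main} follows the same plan as \cite{C1} and \cite{R}:
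\begin{enumerate}[Step 1]
\item construct a linear map from $\N$ into $\M$ close to the inclusion,
\item correct it into an algebra isomorphism,
\item implement this isomorphism by an operator close to $I_H$.
\end{enumerate}
Steps 2 and 3 follow from known results on completely bounded maps. The difficulty is in Step 1, because there is no longer a contractive projection onto $\N$.

Our starting point is an idea from the finite factor case of \cite{O1}. There, a nonlinear choice of nearby unitaries is corrected, by D. Kazhdan's method \cite{K}, into a cocycle over the boundary of a random walk. Then V. Kaimanovich's double ergodicity \cite{Ka} produces a linear map. That argument uses polar decomposition and a trace vector common to both algebras, and type III is reached by comparing their two modular groups. When $\M$ is not selfadjoint, none of these objects is given. We construct instead three cocycles, two in $\M$ and one in $\M'$, and compare three intertwiners between them (Theorem \ref{T:lift}). This needs no trace on $\M$, and it applies to the centralizer of any normal state of $\N$. An almost periodic algebra can be approximately factored through such centralizers, so no modular theory for $\M$ is needed either. To use $\M'$, we must first show that it nearly contains $\N'$ (Section \ref{S:comm}).

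As in \cite{R}, we begin with a theorem which assumes closeness at all matrix levels (Theorem \ref{T:cb}). Its proof uses no result from \cite{O1} or \cite{O2}. The similarity theorem of \cite{O2} serves only to show that this assumption is automatic (Lemma \ref{L:auto}).

\section{Preliminaries}

Von Neumann algebras on $H$ contain $I_H$, and $H$ need not be separable. We write $s\lesssim t$ when $s\le Ct$ for a universal constant $C$, and $O(t)$ for an operator of norm $\lesssim t$. The parameter $\gamma>0$ is always assumed smaller than a universal constant, which is decreased finitely many times.

We fix a Banach limit $\LIM$ and apply it, in the $w^*$-sense, to bounded sequences of operators. It is shift invariant, commutes with $w^*$-continuous linear maps, and preserves $w^*$-closed convex sets.

\subsection{Perturbation theory}\label{Pre:p}
Let $\E,\F$ be closed subspaces of $\BH$. We write $\E\subseteq^\gamma\F$ if every contraction of $\E$ is within $\gamma$ of an element of $\F$. We write $\E\subseteq^\gamma_{cb}\F$ if $\Mat_n(\E)\subseteq^\gamma\Mat_n(\F)$ for all $n$. The spaces are \emph{completely $\gamma$-close} if $\E\subseteq^\gamma_{cb}\F$ and $\F\subseteq^\gamma_{cb}\E$.

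By Riesz's lemma, $\E\subset\F\subseteq^{1/2}\E$ forces $\E=\F$. Consequently, if $\F\subseteq^\gamma\E$ and $L:\E\to\F$ is linear with $\|L-\id_\E\|_{cb}\lesssim\gamma$, then $L$ is bijective and $\|L^{-1}-\id_\F\|_{cb}\lesssim\gamma$.

A closed algebra $\M$ containing some $x$ with $\|1-x\|<1$ is unital, because $1-(1-x)^n\in\M$ tends to $1$. This applies to all the algebras $\M$ below.

For $y\in\BH$, let $\ad y=[y,\,\cdot\,]$. We use E. Christensen's distance estimate (see \cite{C2}, \cite{C3}): for any unital $C^*$-algebra $\A\subset\BH$,
\begin{equation}\label{e:dist}
\dist(y,\A')\le\|\ad y|_\A\|_{cb}.
\end{equation}

\subsection{Multiplications, similarities and length}\label{Pre:c}
We need the following results.
\begin{enumerate}[(F1)]
\item (\'E. Ricard and J. Roydor, Prop. 3.2 in \cite{RR}.) Let $m_\N$ be the product of a von Neumann algebra $\N$. Let $m$ be an associative product on $\N$ with $\|m-m_\N\|_{cb}\le1/11$, the cb-norm being taken on $\N\otimes_h\N$. Then there is a cb-isomorphism $\Phi:\N\to\N$ with $\Phi(m(x,y))=\Phi(x)\Phi(y)$ and $\|\Phi-\id_\N\|_{cb}\le10\|m-m_\N\|_{cb}$.
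\item (U. Haagerup, \cite{H2}.) If $\pi$ is a unital completely bounded representation of a $C^*$-algebra, there is an invertible $S$ with $\|S\|\|S^{-1}\|\le\|\pi\|_{cb}$ such that $S\pi(\cdot)S^{-1}$ is a $*$-representation.
\item (G. Pisier, \cite{P}.) Let $\A$ be a unital $C^*$-algebra whose bounded unital representations are all similar to $*$-representations. Then there are $\ell,K\ge1$ such that, for all $n$, every $X\in\Mat_n(\A)$ factors as $X=\lambda_0D_1\lambda_1\cdots D_\ell\lambda_\ell$. Here the $\lambda_j$ are scalar matrices, the $D_j$ are diagonal matrices over $\A$, and the product of the norms of the factors is at most $K\|X\|$.
\item (OpenAI, Th. 1.1 in \cite{O2}.) Every unital $C^*$-algebra satisfies the hypothesis of (F3).
\end{enumerate}

\subsection{Almost periodic weights}\label{Pre:a}
A faithful normal semifinite weight $\varphi$ on $\N$ is \emph{almost periodic} if its modular operator $\Delta_\varphi$ is diagonalizable. Traces are examples. Let $\Lambda\subset\mathbb{R}$ be the group generated by the eigenvalues of $\log\Delta_\varphi$, with the discrete topology. Let $G$ be its compact dual group, into which $\mathbb{R}$ maps with dense range. We use two facts from Section 1 of \cite{Co2}. First, the modular group $\sigma^\varphi$ extends to a continuous action $\sigma$ of $G$ on $\N$. Second, there is a net of $\sigma$-invariant projections $e\uparrow1$ with $\varphi(e)<\infty$.

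\section{Close commutants}\label{S:comm}

Estimate \eqref{e:dist} relies on the orthogonal complement of an invariant subspace being invariant. This fails for non-selfadjoint algebras, but the estimate survives a small perturbation.

\begin{proposition}\label{P:comm}
Let $\M\subset\BH$ be a norm closed algebra, completely $\gamma$-close to a von Neumann algebra $\N$. Then
\begin{equation}\label{e:distM}
\dist(y,\M')\lesssim\|\ad y|_\M\|_{cb}\qquad(y\in\BH).
\end{equation}
Moreover $\N'\subseteq_{cb}^{C\gamma}\M'$ for a universal $C$, and $\M=\M''$. In particular, $\M$ is $w^*$-closed.
\end{proposition}

\begin{proof}
Put $\varepsilon=\|\ad y|_\M\|_{cb}$. We will find $z$ with $\|z\|\le K\varepsilon$ and $\|\ad(y-z)|_\M\|_{cb}\le\varepsilon/2$, where $K$ is universal. Iterating then gives $\dist(y,\M')\le2K\varepsilon$.

Let $\BH$ act diagonally on $H^n$. Let $\mathcal{T}$ be the set of functionals
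$$\rho(t)=\langle[t,X]\xi,\eta\rangle\qquad(t\in\BH),$$
where $n\ge1$ and where $X\in\Mat_n(\M)$ and $\xi,\eta\in H^n$ have norm at most one. Taking direct sums shows that $\mathcal{T}$ is convex. Also $\|\ad t|_\M\|_{cb}=\sup_{\rho\in\mathcal{T}}\operatorname{Re}\rho(t)$. Since balls of $\BH$ are $w^*$-compact, the minimax theorem gives
$$\min_{\|z\|\le K\varepsilon}\|\ad(y-z)|_\M\|_{cb}=\sup_{\rho\in\mathcal{T}}\big(\operatorname{Re}\rho(y)-K\varepsilon\|\rho\|\big).$$
As $|\rho(y)|\le\varepsilon$, it suffices to show that $\|\rho\|\le1/K$ implies $|\rho(y)|\le\varepsilon/2$.

Fix such a $\rho$. Put $\xi_1=(X\xi,\xi)$ and $\eta_1=(\eta,-X^*\eta)$ in $H^{2n}$, so that $\rho(t)=\langle t\xi_1,\eta_1\rangle$. Regard $\xi_1,\eta_1$ as operators from $\mathbb{C}^{2n}$ to $H$, and set $A=\xi_1^*\xi_1$, $B=\eta_1^*\eta_1$. Then $\|\rho\|=\|A^{1/2}B^{1/2}\|_1$. Let $p_0$ be the support of $(A-B)_+$. The Powers--St\o rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ (see \cite{PS}) yields
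\begin{align*}
\Tr(A(1-p_0))+\Tr(Bp_0)&=\tfrac12\big(\Tr A+\Tr B-\|A-B\|_1\big)\\
&\le\Tr(A^{1/2}B^{1/2})\le1/K.
\end{align*}
So the transpose $p$ of $p_0$, acting on $H^{2n}$, satisfies $\|(1-p)\xi_1\|^2+\|p\eta_1\|^2\le1/K$.

The matrix $q=\left[\begin{smallmatrix}0&X\\0&1\end{smallmatrix}\right]$ satisfies $q\xi_1=\xi_1$ and $q^*\eta_1=0$. Let $x=q-p\in\Mat_{2n}(\M)$. Since $p$ commutes with $y$,
$$\rho(y)=\langle[y,x]\xi_1,\eta_1\rangle,\qquad\|x\|\le3,\qquad\|x\xi_1\|,\ \|x^*\eta_1\|\le K^{-1/2}.$$
Take $x_0\in\Mat_{2n}(\N)$ within $3\gamma$ of $x$, with polar decomposition $x_0=v|x_0|$. Take $b,c\in\Mat_{2n}(\M)$ with $b=v|x_0|^{1/2}+O(\gamma)$ and $c=|x_0|^{1/2}+O(\gamma)$. Then $x-bc$ belongs to $\Mat_{2n}(\M)$ and is $O(\gamma)$. We have
$$\||x_0|^{1/2}\xi_1\|^2\le\|x_0\xi_1\|\|\xi_1\|,\qquad\||x_0|^{1/2}v^*\eta_1\|^2\le\|x_0^*\eta_1\|\|\eta_1\|,$$
so $\|c\xi_1\|$ and $\|b^*\eta_1\|$ are $\lesssim(K^{-1/2}+\gamma)^{1/2}$. By the Leibniz rule,
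$$\rho(y)=\langle[y,b]c\xi_1,\eta_1\rangle+\langle[y,c]\xi_1,b^*\eta_1\rangle+\langle[y,x-bc]\xi_1,\eta_1\rangle.$$
Hence $|\rho(y)|\lesssim\varepsilon(K^{-1/2}+\gamma)^{1/2}$. For $K$ large and $\gamma$ small this gives $|\rho(y)|\le\varepsilon/2$, and \eqref{e:distM} follows.

If $y\in\Mat_n(\N')$ is a contraction, then $\ad y$ has cb-norm at most $2\gamma$ on $I_n\otimes\M$. Applying \eqref{e:distM} to $I_n\otimes\M$ gives $\N'\subseteq^{C\gamma}_{cb}\M'$. It follows that a contraction $x\in\M''$ satisfies $\|\ad x|_{\N'}\|_{cb}\lesssim\gamma$. By \eqref{e:dist}, $x$ is within $O(\gamma)$ of $\N$, hence of $\M$. Riesz's lemma gives $\M''=\M$.
\end{proof}

\section{Kazhdan's theorem and double ergodicity revisited}\label{S:lift}

This section carries out Step 1. We begin with a version of Kazhdan's averaging argument \cite{K} for cocycles over one endomorphism. It requires no involution on the target algebra.

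\begin{lemma}\label{L:K}
Let $\beta$ be a normal unital $*$-endomorphism of a von Neumann algebra $\B$. Let $\A\subset\B$ be a unital $w^*$-closed algebra with $\beta(\A)\subset\A$. For $c\in\B$ and $n\ge1$, write $c^{[n]}=c\beta(c)\cdots\beta^{n-1}(c)$.\\
Let $a\in\B$ be a unitary such that every $a^{[n]}$ and its adjoint are within $\gamma$ of $\A$. Then there is an invertible element $w$ of $\A$ with $\sup_n\|w^{[n]}-a^{[n]}\|\lesssim\gamma$.
\end{lemma}

\begin{proof}
An element $m\in\A$ within $1/10$ of some $a^{[n]}$ is invertible in $\A$. Indeed, if $m'\in\A$ is within $\gamma$ of $(a^{[n]})^*$, then $\|mm'-1\|<1$ and $\|m'm-1\|<1$.

Suppose that $c=sa\beta(s)^{-1}$ with $\|s-1\|\le1/100$, and that
$$\delta:=\sup_n\dist(c^{[n]},\A)\le\gamma.$$
Then $c^{[n]}=sa^{[n]}\beta^n(s)^{-1}$ is within $1/40$ of $a^{[n]}$. Choose $m_n\in\A$ with $\|m_n-c^{[n]}\|\le\delta$. Then $m_n^{-1}\in\A$ and $m_n^{-1}=(c^{[n]})^{-1}+O(\delta)$. Define
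$$t=\LIM_n m_n(c^{[n]})^{-1}=1+O(\delta).$$
Since $c^{[k+n]}=c^{[k]}\beta^k(c^{[n]})$, the elements $r_{k,n}=m_{k+n}-m_k\beta^k(m_n)$ of $\A$ are $O(\delta)$. By shift invariance,
\begin{align*}
tc^{[k]}&=\LIM_n m_{k+n}\beta^k(c^{[n]})^{-1}\\
&=m_k\beta^k(t)+\LIM_n r_{k,n}\beta^k(c^{[n]})^{-1}.
\end{align*}
Therefore
$$tc^{[k]}\beta^k(t)^{-1}=m_k+\LIM_n r_{k,n}\beta^k(m_n^{-1})+O(\delta^2),$$
and the first two terms on the right belong to $\A$. So replacing $s$ by $ts$ replaces $\delta$ by a number $\lesssim\delta^2$.

Start from $s=1$ and iterate. For small $\gamma$, the $j$-th value of $\delta$ is at most $2^{-j}\gamma$. The operators $s$ thus remain of the form $1+O(\gamma)$ and converge in norm. For the limit $s$, take $w=sa\beta(s)^{-1}$.
\end{proof}

We now fix the notation for the central argument. Let $I$ be a countable set, and let $g_i\in\N$, $h_i\in\N'$ $(i\in I)$ be unitaries. Put
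$$H_0=\{\xi\in H:\ g_ih_i\xi=\xi\text{ for all }i\in I\}.$$
Give $I$ a probability measure of full support, and give $\Omega=I^{\mathbb{Z}}$ the product measure. We identify $H$ with the constant functions in $L^2(\Omega;H)$.

For $J\subset\mathbb{Z}$, let $L^2_J\subset L^2(\Omega;H)$ and $L^\infty_J\subset L^\infty(\Omega)$ consist of the functions of the coordinates $\omega_k$, $k\in J$. For a $w^*$-closed algebra $\E\subset\BH$, let $\wt\E_J$ be the $w^*$-closure of $L^\infty_J\otimes\E$, and let $\wt\E=\wt\E_{\mathbb{Z}}$. When $\E=\BH$ we write $\B_J$ and $\B$. As $L^\infty(\Omega)$ is abelian, $\wt\M$ commutes with $\wt{\M'}$.

Let $Z$ be the unitary shift, which maps $L^2_J$ onto $L^2_{J+1}$, and let $\alpha=\Ad Z$ on $\B$. For an invertible $c\in\B$ and $n\in\mathbb{Z}$, define $c^{(n)}\in\B$ by $(cZ)^n=c^{(n)}Z^n$. Thus
$$c^{(k+n)}=c^{(k)}\alpha^k(c^{(n)}),\qquad c^{(-1)}=\alpha^{-1}(c^{-1}).$$
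Finally, put $a(\omega)=g_{\omega_0}$, $b(\omega)=h_{\omega_0}$ and $U=abZ$. The next lemma is the form of double ergodicity \cite{Ka} that we need.

\begin{lemma}\label{L:erg}
The fixed vectors of $U$ are the constant functions with value in $H_0$.
\end{lemma}

\begin{proof}
Let $Uf=f$. For $k\le-1$, the unitary $U$ maps $L^2_{\ge k}$ onto $L^2_{\ge k+1}$. So $\dist(f,L^2_{\ge k})$ does not depend on $k\le0$. This distance tends to $0$ as $k\to-\infty$, hence $f\in L^2_{\ge0}$. Likewise $U$ maps $L^2_{\le k}$ onto $L^2_{\le k+1}$ for $k\ge-1$, hence $f\in L^2_{\le-1}$. By independence $f$ is constant, and the conclusion follows.
\end{proof}

\begin{theorem}\label{T:lift}
Let $\M\subset\BH$ be a norm closed algebra, completely $\gamma$-close to a von Neumann algebra $\N$. With the notation above, suppose that $H_0$ is separating for $\N$.\\
Then there are $x_i\in\M$ with $\|x_i-g_i^*\|\lesssim\gamma$ such that, for every $(c_i)\in\ell^1(I)$,
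$$\sum_ic_ig_i^*=0\quad\Longrightarrow\quad\sum_ic_ix_i=0.$$
\end{theorem}

\begin{proof}
By Proposition \ref{P:comm}, $\M$ is $w^*$-closed and $\N'\subseteq^{C\gamma}_{cb}\M'$.

\smallskip
\emph{Three cocycles.} There are
$$w\in\wt\M_{\ge0},\qquad v\in\wt\M_{\le0},\qquad u\in\wt{\M'}_{\le0},$$
each invertible in its own algebra, such that for all $n\in\mathbb{Z}$
\begin{equation}\label{e:coc}
w^{(n)}=a^{(n)}+O(\gamma),\quad v^{(n)}=a^{(n)}+O(\gamma),\quad u^{(n)}=b^{(n)}+O(\gamma).
\end{equation}
To get $w$, apply Lemma \ref{L:K} to the endomorphism $\alpha$ of $\B_{\ge0}$ and the unitary $a$. To get $v^{-1}$ and $u^{-1}$, apply it to the endomorphism $\alpha^{-1}$ of $\B_{\le0}$ and the unitaries $a^*$ and $b^*$. The hypothesis of the lemma holds because each product involved depends on finitely many coordinates, so it can be approximated separately on countably many cylinders. This gives \eqref{e:coc} for $n\ge1$. (For $v$ and $u$, invert the estimate of the lemma and apply $\alpha^{n-1}$.) Negative $n$ follow by taking inverses.

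\smallskip
\emph{Three intertwiners.} Define
\begin{align*}
T&=\LIM_n\,(wZ)^n(vZ)^{-n}=\LIM_n\,w^{(n)}(v^{(n)})^{-1},\\
D&=\LIM_n\,(vuZ)^{-n}U^n=\LIM_n\,v^{(-n)}u^{(-n)}\big(a^{(-n)}b^{(-n)}\big)^*,\\
R&=\LIM_k\LIM_n\,w^{(n)}u^{(-k)}\big(a^{(n)}b^{(-k)}\big)^*.
\end{align*}
By \eqref{e:coc}, all three are of the form $1+O(\gamma)$. Note that $T\in\wt\M$ and $D\in\B_{\le-1}$. Shift invariance gives $wZT=TvZ$ and $vuZD=DU$. Since $u$ commutes with $\wt\M$,
\begin{equation}\label{e:TD}
(wuZ)\,TD=TD\,U.
\end{equation}

We claim that $R$ satisfies the same relation. Deleting the coordinate $\omega_0$ induces a normal endomorphism $\alpha_+$ of $\B$, equal to $\alpha$ on $\B_{\ge0}$ and to the identity on $\B_{\le-1}$. Deleting $\omega_{-1}$ induces a normal endomorphism $\alpha_-$, equal to $\alpha^{-1}$ on $\B_{\le-1}$ and to the identity on $\B_{\ge0}$. Thus $\alpha\circ\alpha_-=\alpha_+$. In the definition of $R$, the factors $w^{(n)},a^{(n)}$ lie in $\B_{\ge0}$ and the factors $u^{(-k)},b^{(-k)}$ lie in $\B_{\le-1}$. Shift invariance in $n$ and in $k$ therefore gives
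\begin{equation}\label{e:R}
w\,\alpha_+(R)=Ra,\qquad u^{(-1)}\alpha_-(R)=R\,b^{(-1)}.
\end{equation}
For the second identity, we used that $u^{(-1)}$ commutes with $w^{(n)}$ and that $b^{(-1)}$ commutes with $a^{(n)}$. Applying $\alpha$ to it, we get $\alpha_+(R)=u\alpha(R)b^*$. Substituting in the first identity gives $wu\alpha(R)=Rab$. This means $(wuZ)R=RU$, as claimed.

Together with \eqref{e:TD}, this shows that $R^{-1}TD$ commutes with $U$. By Lemma \ref{L:erg}, it maps $H_0$ into $H_0$. So for every $\xi\in H_0$ there is $\xi'\in H_0$ with $TD\xi=R\xi'$. By \eqref{e:R},
\begin{equation}\label{e:key}
w^{-1}TD\xi=\alpha_+(R)\,a^*\xi'.
\end{equation}

\smallskip
\emph{The elements $x_i$.} Let $\iota_i:\Omega\to\Omega$ insert the letter $i$ at position $0$, leaving the negative coordinates in place. Since $i$ has positive mass, composition with $\iota_i$ is bounded on $L^2(\Omega;H)$. It induces a normal $*$-homomorphism $\rho_i:\B\to\B$ such that $(Xf)\circ\iota_i=\rho_i(X)(f\circ\iota_i)$. We have
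$$\rho_i\circ\alpha_+=\id,\qquad\rho_i(a)=g_i,\qquad\rho_i(D)=D,\qquad\rho_i(\wt\M)\subset\wt\M.$$
Put $X_i=\rho_i(w^{-1}T)\in\wt\M$, so that $X_i=g_i^*+O(\gamma)$. Composing \eqref{e:key} with $\iota_i$ gives
\begin{equation}\label{e:lin}
X_iD\xi=Rg_i^*\xi'\qquad(i\in I).
\end{equation}
Let $\mathbb{E}:\B\to\BH$ be integration over $\Omega$, and put $x_i=\mathbb{E}(X_i)$. Then $x_i\in\M$ and $x_i=g_i^*+O(\gamma)$.

Suppose that $\sum_ic_ig_i^*=0$. By \eqref{e:lin}, the operator $X=\sum_ic_iX_i\in\wt\M$ vanishes on $DH_0$. It commutes with $\M'$ and with $L^\infty(\Omega)$, so it vanishes on
$$V=\overline{\operatorname{span}}\ \M'D\big(L^2(\Omega;H_0)\big).$$
It remains to prove that $V=L^2(\Omega;H)$, for then $X=0$ and $\sum_ic_ix_i=0$.

\smallskip
\emph{The subspace $V$.} Let $E$ be the orthogonal projection onto $V$. Clearly $V$ is invariant under $\wt{\M'}$. The operator $vZ$ commutes with $\M'$, and
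$$vZD=u^{-1}DU,\qquad(vZ)^{-1}D=\alpha^{-1}(u)DU^{-1}.$$
As $U$ maps $L^2(\Omega;H_0)$ onto itself, $V$ is invariant under $(vZ)^n$ for all $n\in\mathbb{Z}$. Now \eqref{e:coc} and $\N'\subseteq^{C\gamma}_{cb}\M'$ bound both off-diagonal corners, relative to $E$, of $(aZ)^n$ and of matrices over $\N'$. Hence
$$\sup_n\|[E,(aZ)^n]\|\lesssim\gamma,\qquad\|\ad E|_{\N'}\|_{cb}\lesssim\gamma.$$
By \eqref{e:dist}, there is $E_0=E+O(\gamma)$ commuting with $\N'$. We average $E_0$ over the abelian unitary group of $L^\infty(\Omega)$, which commutes with $E$. So we may assume that $E_0\in\wt\N$. Then
$$E_1=\LIM_n\,(aZ)^nE_0(aZ)^{-n}=E+O(\gamma)$$
belongs to $\wt\N$ and commutes with $aZ$. It also commutes with $b\in\wt{\N'}$, hence with $U$.

By Lemma \ref{L:erg}, $E_1\xi$ is constant for $\xi\in H_0$. So $E_1\xi=e\xi$, where $e=\mathbb{E}(E_1)\in\N$. The operator $E_1-e$ commutes with $\wt{\N'}$, and $\N'H_0$ is total in $H$ by hypothesis. Therefore $E_1=e$. It follows that $e$ commutes with $a$, so $e$ lies in the von Neumann algebra $\mathcal{Q}=\{g_i:i\in I\}'\cap\N$. This algebra leaves $H_0$ invariant and acts on it faithfully, hence isometrically. For $\xi\in H_0$ we have $(1-E)D\xi=0$, so $\|(1-e)\xi\|\lesssim\gamma\|\xi\|$. Thus $\|1-e\|\lesssim\gamma$. Finally $\|1-E\|<1$, which gives $E=1$.
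\end{proof}

Let $\cP\subset\N$ be a unital $C^*$-subalgebra. A state $\psi$ of $\N$ is \emph{$\cP$-central} if $\psi(xy)=\psi(yx)$ for all $x\in\cP$ and $y\in\N$.

\begin{corollary}\label{C:cent}
Let $\M$ be a norm closed algebra, completely $\gamma$-close to a von Neumann algebra $\N$. Let $\cP\subset\N$ be a unital $C^*$-subalgebra such that the $\cP$-central normal states of $\N$ form a faithful family. Then there is a linear map $L:\cP\to\M$ with $\|L-\id_\cP\|\lesssim\gamma$.
\end{corollary}

\begin{proof}
Amplification by a Hilbert space changes neither the hypothesis nor the conclusion. Any two faithful normal representations become unitarily equivalent after a large enough amplification. So we may assume that $H=L^2(\N)\otimes H_1$, where $L^2(\N)$ is the standard form \cite{H1}, with conjugation $J$.

Suppose first that $\cP$ is norm separable. Let $(g_i)$ be a dense sequence in its unitary group, and let $h_i=Jg_iJ\otimes1$. If $\psi$ is a $\cP$-central normal state, its canonical vector $\xi_\psi$ is fixed by each $g_iJg_iJ$. So $\xi_\psi\otimes H_1\subset H_0$, and $H_0$ is separating for $\N$. By the Russo--Dye theorem, $(c_i)\mapsto\sum_ic_ig_i^*$ is a quotient map from $\ell^1$ onto $\cP$. By Theorem \ref{T:lift}, the formula $L(\sum_ic_ig_i^*)=\sum_ic_ix_i$ defines the required map.

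In general, take the pointwise $w^*$-limit of these maps along a cofinal ultrafilter on the separable unital $C^*$-subalgebras of $\cP$. Its values lie in $\M$, which is $w^*$-closed.
\end{proof}

\begin{proposition}\label{P:step1}
Let $\M$ be a norm closed algebra, completely $\gamma$-close to a von Neumann algebra $\N$ which has an almost periodic weight $\varphi$. Then there is a linear map $L:\N\to\M$ with $\|L-\id_\N\|_{cb}\lesssim\gamma$.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{Pre:a}. For $x\in\N$ and $\lambda\in\Lambda$, let $x_\lambda=\int_G\sigma_k(x)\overline{\lambda(k)}\,dk$, so that $\sigma^\varphi_t(x_\lambda)=\exp(i\lambda t)x_\lambda$. Fix a $\sigma$-invariant projection $e$ with $\varphi(e)<\infty$, and a finite set $F\subset\Lambda$. Define $\Phi:\N\to\Mat_F(\N)$ and $\Psi:\Mat_F(\BH)\to\BH$ by
$$\Phi(x)=\big[ex_{\lambda-\nu}e\big]_{\lambda,\nu\in F},\qquad\Psi\big([y_{\lambda\nu}]\big)=\frac1{|F|}\sum_{\lambda,\nu\in F}y_{\lambda\nu}.$$
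The matrix $\Phi(x)$ is a compression of the multiplication operator by $k\mapsto\sigma_k(exe)$ on $L^2(G;H)$. So $\Phi$ is a contraction. The map $\Psi$ is also a contraction, and it sends $\Mat_F(\M)$ into $\M$.

Let $h=\operatorname{diag}(\exp(-\lambda))_{\lambda\in F}$ and $\psi=\Tr(h\,\cdot)\otimes\varphi(e\cdot e)$. The modular group of $\psi$ on $\Mat_F(e\N e)$ is $\Ad h^{it}\otimes\sigma^\varphi_t$, which fixes $\Phi(x)$. So $\Phi$ takes values in the centralizer $\cP_0$ of $\psi$. Let $\cP=\cP_0+\mathbb{C}(1\otimes(1-e))$. The functional $\psi$ is $\cP$-central, and so is every normal state supported by $1\otimes(1-e)$. By Corollary \ref{C:cent}, there is a linear map $L_0:\cP\to\Mat_F(\M)$ with $\|L_0-\id_\cP\|\lesssim\gamma$. Thus $\Psi L_0\Phi$ maps $\N$ into $\M$ and is within $O(\gamma)$ of the map
$$\Psi\Phi(x)=\int_G\sigma_k(exe)\,\frac1{|F|}\Big|\sum_{\lambda\in F}\lambda(k)\Big|^2\,dk.$$
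Along a F\o lner net of sets $F$, the Fourier coefficients of these Fej\'er kernels tend to $1$. Hence $\Psi\Phi(x)\to exe$ in the $w^*$-topology. We take pointwise $w^*$-cluster points, first in $F$ and then as $e\uparrow1$. This gives a linear map from $\N$ into $\M$ within $O(\gamma)$ of $\id_\N$ in norm.

Now $\Mat_n(\N)$ also has an almost periodic weight. So there is a linear map $\Theta:\Mat_n(\N)\to\Mat_n(\M)$ with $\|\Theta-\id\|\lesssim\gamma$, uniformly in $n$. Average it over the scalar unitary group:
$$X\mapsto\iint s^*\,\Theta(sXt)\,t^*\,ds\,dt.$$
This map satisfies the same estimate and is an $\Mat_n$-bimodule map. So it equals $\id_{\Mat_n}\otimes L_n$ for some $L_n:\N\to\M$. Any pointwise $w^*$-cluster point $L$ of $(L_n)$ satisfies $\|L-\id_\N\|_{cb}\lesssim\gamma$.
\end{proof}

\section{Neighboring representations}

The next proposition takes care of Steps 2 and 3, for an arbitrary von Neumann algebra. The arguments are known: compare \cite{RR} and, for selfadjoint $\M$, Section 2 of \cite{O1}.

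\begin{proposition}\label{P:rep}
Let $\N\subset\BH$ be a von Neumann algebra and let $\M\subseteq^\gamma\N$ be a unital norm closed algebra. Suppose that $L:\N\to\M$ is linear and $\|L-\id_\N\|_{cb}\lesssim\gamma$. Then $S\M S^{-1}=\N$ for some $S=1+O(\gamma)$.
\end{proposition}

\begin{proof}
By Subsection \ref{Pre:p}, $L$ is bijective and $\|L^{-1}-\id_\M\|_{cb}\lesssim\gamma$. So $m(x,y)=L^{-1}(L(x)L(y))$ is an associative product on $\N$ with $\|m-m_\N\|_{cb}\lesssim\gamma$. Let $\Phi$ be given by (F1). Then $\pi=L\Phi^{-1}$ is an algebra isomorphism from $\N$ onto $\M$, and $\|\pi-\id_\N\|_{cb}\lesssim\gamma$.

By (F2) and polar decomposition, there is $S_1$ with $1\le S_1\le\|\pi\|_{cb}$ such that $\pi_1=S_1\pi(\cdot)S_1^{-1}$ is a $*$-representation. Hence $S_1=1+O(\gamma)$ and $\|\pi_1-\id_\N\|_{cb}\lesssim\gamma$. Consider
$$\A=\{x\oplus\pi_1(x):x\in\N\},\qquad y=\begin{bmatrix}0&1\\0&0\end{bmatrix}.$$
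We have $\|\ad y|_\A\|_{cb}\lesssim\gamma$. By \eqref{e:dist}, some element of $\A'$ is within $O(\gamma)$ of $y$. Its upper right entry $S_2=1+O(\gamma)$ satisfies $S_2\pi_1(x)=xS_2$. With $S=S_2S_1$, we get $S\pi(x)S^{-1}=x$ for all $x\in\N$.
\end{proof}

\section{Proof of the main Theorems}\label{S:main}

We first put the three steps together under the assumption of complete closeness.

\begin{theorem}\label{T:cb}
There are universal constants $\gamma_1,C_1>0$ with the following property. Let $\N\subset\BH$ be a von Neumann algebra which admits an almost periodic weight, or is injective.\\
If a norm closed algebra $\M\subset\BH$ is completely $\gamma$-close to $\N$ with $\gamma<\gamma_1$, then $S\M S^{-1}=\N$ for an invertible $S$ with $\|S-I_H\|\le C_1\gamma$.
\end{theorem}

\begin{proof}
In the almost periodic case, combine Propositions \ref{P:step1} and \ref{P:rep}. In the injective case, proceed as in \cite{R} and restrict to $\M$ a completely contractive projection onto $\N$. This restriction is within $2\gamma$ of $\id_\M$ in cb-norm. So it is bijective, and Proposition \ref{P:rep} applies to its inverse.
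\end{proof}

We now show that complete closeness is automatic. One of the two near cb-inclusions comes from the finite length of $\N$, as in Proposition 2.10 of \cite{CS}. For the other, \cite{R} assumes that $\M$ has a normal virtual diagonal or finite length. A doubling argument avoids any assumption on $\M$.

\begin{lemma}\label{L:auto}
Let $\M\subset\BH$ be a norm closed algebra and $\N\subset\BH$ a von Neumann algebra. If $d(\M,\N)<\gamma$, then $\M$ and $\N$ are completely $C\gamma$-close, for a universal $C$.
\end{lemma}

\begin{proof}
By (F4), we can apply (F3) to the full $C^*$-algebra $C^*(\mathbb{F}_\infty)$. The resulting $\ell$ and $K$ are universal. Every separable unital $C^*$-algebra is a quotient of $C^*(\mathbb{F}_\infty)$. So any $X\in\Mat_n(\N)$ with $\|X\|<1$ has a factorization as in (F3), with product of norms at most $K$. Replace the diagonal entries by nearby elements of $\M$. This yields a matrix over $\M$ within $K((1+\gamma)^\ell-1)$ of $X$. Hence $\N\subseteq^\kappa_{cb}\M$ with $\gamma\le\kappa\lesssim\gamma$, and we may assume that $\kappa\le1/32$.

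Let $\delta_n$ be the supremum of $\dist(X,\Mat_n(\N))$ over the contractions $X\in\Mat_n(\M)$. This sequence is nondecreasing, $\delta_1\le\gamma$, and cutting into four blocks shows that $\delta_{2n}\le2\delta_n$. Given a contraction $X\in\Mat_n(\M)$, choose $Y\in\Mat_n(\N)$ with $\|X-Y\|\le\delta_n$. Then $\|Y\|\le2$, so there is $X'\in\Mat_n(\M)$ with $\|Y-X'\|\le2\kappa$. The matrix $X-X'\in\Mat_n(\M)$ has norm at most $\delta_n+2\kappa$. Writing $X=X'+(X-X')$, we obtain
$$\delta_n\le2\kappa+\delta_n(\delta_n+2\kappa).$$
So $\delta_n\le1/4$ implies $\delta_n\le4\kappa$, which in turn implies $\delta_{2n}\le1/4$. By induction over the powers of $2$, we get $\delta_n\le4\kappa$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $d(\M,\N)=0$, then $\M=\N$. Otherwise, apply Lemma \ref{L:auto} with $\gamma=2d(\M,\N)$, and then Theorem \ref{T:cb}.
\end{proof}

For Theorem \ref{T:lip}, we apply Theorem \ref{T:O} to a large power of the conjugating unitary.

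\begin{proof}[Proof of Theorem \ref{T:lip}]
Let $\varepsilon=1/200$ and $\delta_0=\delta(\varepsilon)$. We may assume that $0<d(\M,\N)<\delta_0$. By Theorem \ref{T:O}, $\M=e^{ih}\N e^{-ih}$ for a selfadjoint $h$ with $\|h\|\le2\varepsilon$. Suppose that $\|h\|>d(\M,\N)/\delta_0$. We show that $h$ can be replaced by $h'$ with $\|h'\|\le\|h\|/2$. After finitely many replacements we have $\|h\|\le d(\M,\N)/\delta_0$, and $U=e^{-ih}$ proves the theorem.

Choose an integer $n$ with $1/20\le n\|h\|\le1/10$. The metric $d$ is invariant under unitary conjugation, so
$$d(e^{inh}\N e^{-inh},\N)\le n\,d(\M,\N)<\delta_0.$$
By Theorem \ref{T:O}, there is a unitary $v$ with $\|v-1\|<\varepsilon$ such that $w=ve^{inh}$ normalizes $\N$. Both $w$ and $e^{inh}$ are within $1/8$ of $1$. The power series of the logarithm then shows that the selfadjoint operator $k=-i\log w$ satisfies $\|k-nh\|\le2\varepsilon$.

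On $\BH$ we have $\Ad w=\exp(i\ad k)$, with $\|\ad k\|<1/4$ and $\|\Ad w-\id\|\le1/4$. Hence $i\ad k=\log\Ad w$ is a norm limit of polynomials in $\Ad w$, and it preserves $\N$. So $e^{-ik/n}$ normalizes $\N$, and $e^{ih}e^{-ik/n}$ conjugates $\N$ onto $\M$. Moreover
$$\|e^{ih}e^{-ik/n}-1\|\le\|h-k/n\|\le2\varepsilon/n\le\|h\|/5.$$
Thus $e^{ih}e^{-ik/n}=e^{ih'}$ with $h'$ selfadjoint and $\|h'\|\le\|h\|/2$.
\end{proof}

\begin{remark}
Almost periodicity is used only in Proposition \ref{P:step1}, to recover $\N$ from centralizers of normal states on the algebras $\Mat_n(\N)$. Extending that proposition to an arbitrary $\N$ would therefore remove the last hypothesis from Theorem \ref{T:main}. Note also that, unlike Theorem \ref{T:R}, our result gives no numerical constants and does not place $S$ in the $w^*$-closed algebra generated by $\M\cup\N$.
\end{remark}

\end{document}
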